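# THE COVERING LP FOR (UNWEIGHTED) TREE AUGMENTATION HAS INTEGRALITY RATIO AT MOST 25/16

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the basic covering LP (the cut LP) of the unweighted *Tree Augmentation Problem* (TAP), with no tightening of any kind. We prove that its integrality ratio is at most $\frac{25}{16}=1.5625$. The best published upper bound is $\frac{28}{15}\approx 1.867$, and the known lower bound is $\frac32$.

The proof examines a smallest counterexample. We bound its optimum in two ways, once by a theorem of Gallai on critical hypergraphs and once by local exchanges in the tree, and we charge a weighted average of the two bounds to the LP solution. The argument is existential, and it leaves open whether the ratio equals $\frac32$.

## 1. Introduction

An instance of TAP consists of a tree $T$ and a set $E$ of additional edges, called *links*. A link *covers* the tree-edges on the path of $T$ between its ends. The task is to cover all tree-edges with as few links as possible; equivalently, to make $T$ 2-edge-connected. Let $\tau$ denote the optimum. Writing $\delta(h)$ for the set of links that cover the tree-edge $h$, the *covering LP* is

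$$\min\{x(E)\;:\;x(\delta(h))\ge 1 \text{ for all tree-edges } h,\ x\ge 0\}.$$

Frederickson and JáJá [9] gave a 2-approximation for the weighted problem. For TAP, Nagamochi [14] broke the factor 2, and the work of Even et al. [7] and Kortsarz and Nutov [12] led to $\frac32$. The guarantee was later improved to $1.393$ [2], and a recent preprint [11] reports $\frac43$. For arbitrary weights, see [18, 6]. None of these improvements on the factor 2 is measured against the covering LP.

The integrality ratio of the covering LP is much less well understood. Cheriyan, Karloff, Khandekar and Könemann [5] showed that it is at least $\frac32$, even with unit costs. Most later work strengthened the LP. Cheriyan and Gao [3, 4] proved a ratio of $\frac32+\epsilon$ for a Lasserre tightening, and other strengthenings appear in [13, 1, 8, 6]. For the covering LP itself, Nutov [15] proved the bound $\frac{28}{15}$ for unit costs. As far as we know, this is the best published bound.

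**Our results and techniques.** We prove the following.

**Theorem 1.1.** *For every instance of TAP and every feasible solution $x$ of the covering LP, $\tau\le\frac{25}{16}\,x(E)$.*

Thus the integrality ratio lies in $[1.5,\,1.5625]$. In particular, the Lasserre tightening of [3, 4] is not needed to get within $\frac1{16}$ of $\frac32$. We do not reach the value $\frac32$, and our proof does not give a polynomial-time rounding algorithm.

We work with a smallest counterexample to a slightly stronger statement. In such an instance, contracting almost any tree-edge lowers $\tau$. This gives two upper bounds on $\tau$.

- Exchanges at a single node save at least one link, and usually two. This bound is strong when the nodes have small degree.
- A theorem of Gallai [10], in the hypergraph form given by Sebő [16], bounds the optimum of a connected critical instance by about half the number of tree-edges. This bound is strong when the nodes have large degree.

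Stems obstruct both bounds, so we split each stem into two leaves before applying Gallai's theorem. Splitting can destroy criticality and connectivity. We locate the damage by Hall's theorem, and we pay for it region by region.

Shadows, stems, twin links, and the idea of withholding twin links come from [14, 7]. Distributing the LP value as credit to the ends of links, and shortening the links of an LP solution, follow [3]; see also [13, 15]. We know of no earlier use of Gallai's theorem for TAP.

Section 2 fixes notation. Section 3 presents a relaxed LP and the stronger statement. Section 4 derives properties of a smallest counterexample. Section 5 sets up the potential function, and Section 6 carries out the main analysis. Section 7 recalls the lower bound, and Section 8 has conclusions.

## 2. Preliminaries and notation

**Trees, links and shadows.** The tree $T$ is rooted. A *leaf* is a non-root node with no children, and the edge above it is a *leaf edge*. We do not distinguish a leaf from its edge. "Edge" always means tree-edge.

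We identify a link with the edge set of its path. Its first and last edges are its *end edges*, and its nonempty subpaths are its *shadows*. Adding shadows does not change $\tau$. We therefore assume that $E$ is closed under shadows, so every single edge is a link. A link that consists of one leaf edge is called *pendant*.

For a node $v$, the graph $G_v$ has the edges at $v$ as its vertices. Two of them are adjacent if some link contains both.

**Contractions and critical edges.** When we contract edges, we remove them from all links and discard the empty links. An edge $h$ is *critical* if contracting it lowers $\tau$. The *sides* of $h$ are the two components of $T-h$. The *cost* of a side is the minimum number of links that cover its edges.

**Lemma 2.1.**

1. *Let $h$ be critical, with sides of costs $t$ and $t'$. Then $\tau=t+t'+1$, and covering $h$ together with the first side takes at least $t+1$ links.*
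2. *Suppose that $v$ has degree at least 2, that $G_v$ is connected, and that all edges at $v$ are critical. Then $G_v$ has minimum degree at least 2.*

*Proof.* (1) Some $\tau-1$ links cover all edges except $h$, and none of them contains $h$. Hence $t+t'\le\tau-1$. The reverse inequality is clear, and the second claim follows.

(2) Suppose that $h$ is the only neighbor of $h'$ in $G_v$. Take $\tau-1$ links that cover all edges except $h$. None of them contains $h'$ and another edge at $v$. By (1), at least $t+1$ of them lie within $h'$ and its side away from $v$, where $t$ is the cost of that side. Replace these by an optimal cover of the side and the link $\{h,h'\}$. This covers $T$ with at most $\tau-1$ links, a contradiction. □

**Components.** Call two edges equivalent if they are connected by a sequence of edges in which consecutive ones lie in a common link. The equivalence classes are the *components* of the instance. Each component is the edge set of a subtree, and $\tau$ is the sum of the optima of the components.

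We use one outside result. It is stated in [16] for connected critical hereditary hypergraphs, and it extends a coloring theorem of Gallai [10]; see also Stehlík [17]. We apply it to the hypergraph of all subsets of links.

**Theorem 2.2** ([16]). *If an instance has $n$ edges, one component, and all edges critical, then $\tau\le\frac{n+1}{2}$.*

## 3. The relaxed LP

In this paper, a *stem* is a non-root node with exactly two children, both leaves, such that every two of its three edges form a link. The edge $e$ above it is the *stem edge*. If $f,g$ are its leaf edges, then $\{f,g\}$ is its *twin link*.

The *load* of an edge $h$ is $x(\delta(h))$. A vector $x\ge0$ is *admissible* if every edge has load at least 1, except that a stem edge $e$ may instead satisfy

$$x_{\{f,g\}}\le x(\delta(e)\setminus\delta(f))\quad\text{and}\quad x_{\{f,g\}}\le x(\delta(e)\setminus\delta(g)).\tag{1}$$

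A pendant link has *price* 32, and every other link has price 50. Let $\Phi(x)$ be the total price of $x$. Contracting edges never raises the price of a link. Since $\frac{50}{32}=\frac{25}{16}$, Theorem 1.1 follows from the next result.

**Theorem 3.1.** *If $x$ is admissible, then $32\,\tau\le\Phi(x)$.*

**The counterexample.** Suppose that Theorem 3.1 fails, and take a counterexample with the fewest edges. For this instance, choose an admissible $x$ that minimizes $\Phi(x)$ and, subject to that, minimizes $\sum_{P\in E}|P|\,x_P$. A link is *used* if its $x$-value is positive.

Delete every link that is not a shadow of a used link, keeping the single edges and the three two-edge links of each stem. This cannot lower $\tau$, so we still have a smallest counterexample. We fix it until the end of Section 6.

**Reductions.** A *reduction* buys $k\ge1$ links, contracts a nonempty set of edges covered by them, and specifies an admissible vector $x'$ for the contracted instance. Its *gain* is $\Phi(x)-\Phi(x')-32k$. By minimality, $32\tau\le 32k+\Phi(x')$. Hence **every reduction has negative gain**.

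## 4. Properties of a smallest counterexample

**Lemma 4.1.**

1. *Every end edge of a used link has load at most 1. Hence every leaf edge has load 1, and (1) holds at every stem.*
2. *Every edge that is not a leaf edge of a stem is critical, and every graph $G_v$ is connected.*

*Proof.* (1) If an end edge has load greater than 1, move a little value from the link to its shadow without that edge (or delete this value if the shadow is empty). This preserves admissibility, does not raise $\Phi$, and lowers the total length. For the last claim, suppose that a stem edge $e$ has load at least 1. Then $x_{\{f,g\}}\le 1-x(\delta(e)\cap\delta(g))\le x(\delta(e)\setminus\delta(g))$, and similarly for $f$.

(2) Contracting such an edge preserves admissibility. By minimality, the new optimum is at most $\Phi(x)/32<\tau$. If $G_v$ is disconnected, then $v$ is not a stem, and the instance splits at $v$ into two smaller ones with no common link. Applying Theorem 3.1 to both gives a contradiction. □

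An *inner edge* is an edge that is neither a leaf edge nor a stem edge. It is *tight* if its load is 1, and *slack* otherwise. No used link has a slack end edge.

An *inner node* is a node of degree at least 2 that is not a stem. By Lemmas 2.1 and 4.1, $G_v$ has minimum degree at least 2 for every inner node $v$. In particular, $v$ has degree at least 3, and $G_v$ is a triangle if the degree is 3. So every non-root node with exactly two children, both leaves, is a stem.

### 4.1. Stems

Consider a stem with stem edge $e$ and leaves $f,g$, and consider the used links that contain $e$ and another edge at the upper end of $e$. Let $\alpha$ and $\beta$ be the total values of those that contain $f$ and $g$, respectively. Those that contain neither leaf are *short* at the stem, and $\sigma$ denotes their total value. Let $c$ be the value of the twin link.

**Lemma 4.2.**

1. *The links $\{e\},\{e,f\},\{e,g\}$ are not used, and $c=\min\{\alpha+\sigma,\ \beta+\sigma,\ 1-\alpha,\ 1-\beta\}$. The links inside the stem have total price*
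$$64-32(\alpha+\beta)-14c\ \ge\ 64-39(\alpha+\beta)-14\sigma.\tag{2}$$
2. *We have $9\sigma<7\min\{\alpha,\beta\}$. If $\sigma>0$, then $\alpha+\beta+\sigma\le1$. Hence $\sigma<\frac7{25}$.*
3. *If value $\lambda$ is deleted from the links counted in $\sigma$, then the constraints of the stem can be restored at price at most $14\lambda$. If it is deleted from the links counted in $\alpha$ or $\beta$, price $46\lambda$ suffices.*

*Proof.* (1) Let $\sigma_0,\alpha_0,\beta_0$ be the values of the three links, and let $c^*$ be the stated minimum. The price inside the stem is
$$64-32(\alpha+\beta)-14c+18(\alpha_0+\beta_0)+50\sigma_0.$$
By (1) and the leaf loads, $c\le c^*+\alpha_0+\beta_0+\sigma_0$. Using only the twin link, with value $c^*$, and pendant links is admissible. It is strictly cheaper unless $\alpha_0=\beta_0=\sigma_0=0$ and $c=c^*$. Inequality (2) follows from $c\le\frac{\alpha+\beta}2+\sigma$.

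(2) If $\alpha+\beta+\sigma>1$, then $\sigma=0$ by Lemma 4.1, and $\alpha,\beta>0$. Otherwise, buy the twin link, contract $f$ and $g$, and give the new pendant link $\{e\}$ the value $1-\alpha-\beta-\sigma$. The gain is $32\sigma-14c$. Hence $32\sigma<14c\le14(\min\{\alpha,\beta\}+\sigma)$.

(3) Move value $\min\{c,\lambda\}$ from the twin link to each of the two pendant links. This costs $64-50=14$ per unit and restores (1). In the second case, also add value $\lambda$ to a pendant link. □

### 4.2. Savings and bad nodes

Let $R$ be a connected set of inner nodes, and let $\partial R$ be the set of edges with exactly one end in $R$. For $h\in\partial R$, let $t(h)$ be the cost of the side of $h$ away from $R$. Define

$$\mathrm{sav}(R)=\sum_{h\in\partial R}\bigl(t(h)+1\bigr)-\tau .$$

We call a set of links *independent at $R$* if:

- each of the links contains two edges of $\partial R$; and
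- no edge of $\partial R$ lies in two of the links, except that a stem edge may lie in two links that reach different leaves of its stem.

**Lemma 4.3.**

1. *$\mathrm{sav}(R)-1=\sum_{v\in R}(\mathrm{sav}(v)-1)$.*
2. *Suppose that a link set $F$ covers all edges with an end in $R$, and covers both leaves of $d$ stems attached to $R$. Then $\mathrm{sav}(R)\ge|\partial R|+d-|F|$.*
3. *If $k$ links are independent at $R$ and cover all edges inside $R$, then $\mathrm{sav}(R)\ge k$.*

*Proof.* Part (1) follows by applying Lemma 2.1(1) to each edge inside $R$. For (2), add optimal covers of the sides to $F$. Each of the $d$ stems has cost 1 and needs no further link. For (3), add a single-edge link for each uncovered edge of $\partial R$, and apply (2). □

Every inner node has $\mathrm{sav}(v)\ge1$. Call it *bad* if $\mathrm{sav}(v)=1$, and *good* otherwise. A graph with at least four vertices and minimum degree at least 2 has two disjoint edges. Hence every bad node has degree 3.

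**Lemma 4.4.** *No slack edge joins two bad nodes.*

*Proof.* Suppose that $h$ does. Every used link containing $h$ continues along one of two edges at each end of $h$, and all four of these edges occur. A bipartite graph with two vertices per side and no isolated vertex has a perfect matching. So two links through $h$ are independent at the pair of nodes. But the pair has savings 1 by Lemma 4.3(1). □

**Lemma 4.5.** *Every bad non-root node has a child that is an inner node.*

*Proof.* Suppose that $v$ does not. Let $e$ be the edge above $v$, and let $f,g$ be the edges below it. Each of $f,g$ is a leaf edge or a stem edge, and at least one is a stem edge. Let $a_f,a_g,k>0$ be the total values of the links containing $\{e,f\}$, $\{e,g\}$, $\{f,g\}$, respectively.

Suppose that $f$ is a stem edge. Both leaves of its stem are reached by used links containing $f$. If links of both classes $\{e,f\}$ and $\{f,g\}$ reached these leaves, then two of them would be independent at $v$. So one class is entirely short at this stem. We say that $f$ is of the *first kind* if the class $\{f,g\}$ is entirely short, and of the *second kind* otherwise. In both cases $a_f+k\le1$ by Lemma 4.2(2).

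If $f$ is of the second kind, then $\sigma\ge a_f$ and $\alpha+\beta+\sigma=a_f+k$. Hence $k>\frac{18}7a_f$, and by (2) the price inside the stem is at least $64-39k-14a_f$. The same statements hold for $g$.

*Case 1: both edges are of the second kind.* Buy the two twin links and $\{f,g\}$, and contract everything below $v$. The gain is at least $32-28k-14(a_f+a_g)\ge4$.

*Case 2: only $f$ is of the second kind.* Buy its twin link and $\{f,g\}$, and contract the four edges that they cover. The links of the class $\{f,g\}$ disappear, and all remaining edges at or below $v$ have load at least 1. The gain is at least $11k-14a_f>0$.

*Case 3: neither is of the second kind.* Delete from the instance all links that contain both $f$ and $g$, and contract $e$. This saves price $50k$. Restoring admissibility costs $32k$ at a leaf and at most $14k$ at a stem, so the price does not rise.

The optimum does not fall. Indeed, take a cover of the new instance. If one of its links contains $e$ in $T$, then it covers $T$. Otherwise none of its links contains two edges at $v$, so it has at least $t(e)+(t(f)+1)+(t(g)+1)=\tau$ links. Thus we have a smaller counterexample.

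Each case gives a contradiction. □

## 5. Potential function

We treat two situations together.

- **(A)** Some inner edge is tight. Let $e_0$ be a lowest one, and let $W$ be the set of inner nodes below $e_0$.
- **(B)** No inner edge is tight. Let $W$ be the set of all inner nodes.

In (B), the root belongs to $W$. Indeed, if the root had degree 1, then its edge would be a tight inner edge, a stem edge with $\alpha=0$, or the only edge of $T$, and all three are impossible.

In both situations, $W$ is connected and all edges inside $W$ are slack. Its highest node is called the *top node*.

### 5.1. The split instance and its credit

The tree of the *split instance* $J$ consists of $W$, the edges with an end in $W$, and the leaves of the stems attached to $W$, with all stem edges contracted. Thus each such stem contributes two leaves. In (A), we regard $e_0$ as a leaf. A leaf of $J$ that does not come from a stem is called *ordinary*.

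The links of $J$ are the single edges, and the shadows of the traces of the used links other than twin links. Let $\ell$ be the number of leaves of $J$, and define $\tau^*=\ell-\mathrm{sav}(W)$. In (B), $\tau^*=\tau$. In (A), Lemma 2.1 shows that $\tau^*-1$ is the cost of the side below $e_0$.

Every link of $J$ extends to a link of the counterexample that contains a stem edge whenever it contains a leaf of that stem. So Lemma 4.3(2) gives the following.

**Lemma 5.1.** *Let $R\subseteq W$ be connected, and let $B$ edges of $J$ have exactly one end in $R$. If $k$ links of $J$ cover all edges of $J$ with an end in $R$, then $\mathrm{sav}(R)\ge B-k$. In particular, $\tau^*\le\tau(J)$.*

The *mass* $m_z$ of an ordinary leaf $z$ is the total value of the links that contain $z$ and another edge at its node of $W$. The masses of the leaves of a stem are $\alpha$ and $\beta$. All masses lie in $(0,1]$. We assign a *surplus* as follows:

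- an ordinary leaf $z$ has surplus $7(1-m_z)$;
- a stem has surplus $14-7(\alpha+\beta)-14c+25\sigma$.

The *credit* $\mathrm{cr}$ is $25\ell$ plus the total surplus.

**Lemma 5.2.** *In (A), $\mathrm{cr}-32\tau^*<18$. In (B), $\mathrm{cr}-32\tau^*<0$.*

*Proof.* An ordinary leaf $z$ contributes $25m_z+32(1-m_z)$ to the credit. A stem contributes $25(\alpha+\beta+\sigma)$ plus the price inside it. Every used link that passes through a node of $W$ has each end at a leaf of $J$ or short at a stem, and its price is 25 per end.

Hence $\mathrm{cr}=\Phi(x)$ in (B). In (A), the links lying below $e_0$ have price at least $\mathrm{cr}-50$. Buy $\tau^*-1$ links that cover the side below $e_0$, and contract that side. The gain is at least $\mathrm{cr}-32\tau^*-18$. □

Our goal is to contradict Lemma 5.2.

### 5.2. Regions

Let $X$ be a minimal set of edges of $J$ such that contracting the set $Y$ of all other edges preserves $\tau(J)$. All edges of $J/Y$ are critical. Let $\mathcal C$ be its set of components. By Theorem 2.2,

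$$2\tau^*\ \le\ |X|+|\mathcal C|\ =\ (\ell+|W|-1)+|\mathcal C|-|Y|.\tag{3}$$

A *cluster* is a maximal subtree of $J$ with all edges in $Y$; it may be a single node. The *top cluster* of $C\in\mathcal C$ is the cluster touching $C$ that is closest to the top node. The edges of $C$ that touch it are the *top edges* of $C$.

If $C$ has more than one top edge, apply Lemma 2.1(2) to $C$. It shows that the graph that the links form on these top edges is connected and has minimum degree at least 2.

Call $C$ *adjacent* to $y\in Y$ if $y$ lies in the top cluster of $C$ and some link of $J$ contains both $y$ and an edge of $C$. Choose $\mathcal D\subseteq\mathcal C$ to maximize $|\mathcal D|-|Y'|$, where $Y'$ is the set of neighbors of $\mathcal D$. Then

$$|\mathcal C|-|Y|\le|\mathcal D|-|Y'|.\tag{4}$$

Moreover, **$Y'$ can be matched into $\mathcal D$**. Otherwise some subset of $Y'$ violates Hall's condition, and removing its neighbors from $\mathcal D$ increases $|\mathcal D|-|Y'|$.

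A *region* is a maximal subset of $W$ that is connected by edges of $Y'$. The *top region* contains the top node. Let $C\in\mathcal D$. If a link contains a top edge of $C$, then all of its edges in the top cluster lie in $Y'$. So all top edges of $C$, and all neighbors of $C$, touch one region. We assign $C$ to that region.

For a region $R$, we use the following notation.

- $j$ is the number of edges inside $R$.
- $q$ is the number of leaves in $Y'$ attached to $R$.
- $B$ is the number of edges of $J$ with exactly one end in $R$.
- $\mathrm{def}(R)$ is the number of components assigned to $R$, minus $q+j$.
- $\mathrm{sur}(R)$ is the total surplus of the ordinary leaves and stems attached to $R$.

Define

$$\mathrm{exc}(R)=2(B-j-3)-9\,\mathrm{def}(R)+\mathrm{sur}(R),$$

$$\mathrm{val}(R)=\sum_{v\in R}\bigl(14\,\mathrm{sav}(v)-21\bigr)+\mathrm{exc}(R).$$

In the last sum, a bad node contributes $-7$ and a good node contributes at least $7$. By Lemma 4.3(1),

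$$\mathrm{val}(R)=14\,\mathrm{sav}(R)-21-7j+\mathrm{exc}(R).\tag{5}$$

**Lemma 5.3.** $\ \mathrm{cr}-32\tau^*\ \ge\ 27+\sum_R\mathrm{val}(R)$.

*Proof.* Write $32\tau^*=14\tau^*+18\tau^*$. Use the definition of $\tau^*$ in the first term, and (3) and (4) in the second. This gives
$$32\tau^*\le 14(\ell-\mathrm{sav}(W))+9\Bigl(\ell+|W|-1+\sum_R\mathrm{def}(R)\Bigr).$$
Subtract this from $\mathrm{cr}=25\ell+\sum_R\mathrm{sur}(R)$. Then substitute $\ell=2+\sum_R(B-2)$, $|W|=\sum_R(j+1)$, and $\mathrm{sav}(W)=1+\sum_R(\mathrm{sav}(R)-1)$, and compare with (5). □

## 6. Analysis of the regions

### 6.1. General estimates

**Lemma 6.1.** *For a stem and a set $S$ of its leaves with total mass $m(S)$, let $D=7|S|-(\text{surplus of the stem})$. Then $D\le16(m(S)-\sigma)$. If $|S|=1$, then also $D\le14\,m(S)-18\sigma$ and $D\le7-25\sigma$.*

*Proof.* Since $c\le1-\alpha$ and $c\le1-\beta$, the surplus is at least $25\sigma$. This settles the case $S=\emptyset$ and the last inequality.

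If $S$ is the leaf of mass $\alpha$, then $\beta+c\le1$ and $c\le\alpha+\sigma$ give $D\le7\alpha+7c-25\sigma\le14\alpha-18\sigma$.

If $|S|=2$, then $D=7(\alpha+\beta)+14c-25\sigma\le14(\alpha+\beta)-11\sigma$. This is at most $16(\alpha+\beta-\sigma)$, because $\sigma<\frac7{18}(\alpha+\beta)$. □

Fix a region $R$. The components assigned to $R$ are of three types:

- $s$ of them consist of one leaf; we call these leaves *singles*;
- $n_0$ of them have one top edge, which is an edge inside $W$;
- $n_1$ of them have at least three top edges.

Let $n=n_0+n_1$. Among the $B$ edges leaving $R$, those that are neither top edges of these components nor leaves in $Y'$ are called *remaining*. Let $b$ be their number, and let $\Delta=7s-\mathrm{sur}(R)$.

A used link is *absorbed* if it contains one of the $q$ leaves or is short at a stem attached to $R$. Every link counted in the mass of a single is absorbed. So is every used link that contains one of the $n_0$ top edges. Indeed, such a link enters $R$, continues only along edges of $Y'$, and cannot end with a slack edge.

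Suppose that $R$ is not the top region, and let $p$ be the edge above it. Then $p$ is a remaining edge, and no link contains both $p$ and a component assigned to $R$. For otherwise $p$ would lie in $Y'$, or it would lead that component to a higher cluster. There are two possibilities.

- Some used link contains $p$ and another remaining edge. Then we set $\nu=1$ and $\chi=0$.
- All used links containing $p$ are absorbed. Then we set $\nu=0$ and $\chi=1$.

For the top region, we set $\nu=\chi=0$.

**Lemma 6.2.** *Every region satisfies $\Delta\le16(q-n_0-\chi)$ and $\mathrm{sav}(R)\ge q+n_1+\nu$. Moreover,*

$$\mathrm{exc}(R)\ \ge\ 11q-\Delta-7n_0-3n_1+7j+2b-6\ \ge\ -5q+9n_0-3n_1+7j+2b+16\chi-6,\tag{6}$$

$$\mathrm{val}(R)\ \ge\ 9(q+n)+14\nu+2b+16\chi-27.\tag{7}$$

*Proof.* The absorbed links have total value at most $q+\sum\sigma$, where the sum is over the stems attached to $R$. No link contains two of the following: the singles, the $n_0$ top edges, and $p$. Hence

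$$\sum_{z\text{ single}}m_z+n_0+\chi\le q+\sum\sigma.\tag{8}$$

Apply Lemma 6.1 to each stem, with $S$ its set of singles. For an ordinary single $z$, use $7-7(1-m_z)\le16m_z$. Summing and using (8) gives the bound on $\Delta$.

For the savings, we construct a cover.

- For each edge of $Y'$ at $R$, take a link joining it to a top edge of the component matched to it.
- For each of the $n_1$ components, take a link joining two of its other top edges. This exists by the minimum-degree property.
- If $\nu=1$, take a link joining $p$ to another remaining edge.
- Cover every other edge leaving $R$ by itself.

This uses $B-q-n_1-\nu$ links, so Lemma 5.1 applies.

Finally, $B\ge q+s+n_0+3n_1+b$ and $\mathrm{def}(R)=s+n-q-j$ give (6). Then (5) gives (7). □

### 6.2. The key theorem

**Theorem 6.3.** *Every region $R$ other than the top region satisfies at least one of the following:*

- *(a) $\mathrm{exc}(R)\ge0$;*
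- *(b) $\mathrm{val}(R)\ge7$;*
- *(c) $\mathrm{val}(R)\ge0$, and the node above $R$ is not bad.*

*Proof.* We have either $\nu=1$ and $b\ge2$, or $\chi=1$ and $b\ge1$. So (7) gives $\mathrm{val}(R)\ge9(q+n)-9$, and (b) holds if $q+n\ge2$.

Suppose that $q+n\le1$. If $\chi=1$, or $n_0=1$, or $j\ge1$, then (6) gives (a). Hence we may assume that $R$ is one node $v$, that $\nu=1$, and that $n_0=0$.

Suppose that $q=n_1=0$. If $s=0$, then (a) holds because $B\ge3$. Let $s\ge1$. Each leaf of a stem has mass greater than the value $\sigma$ of that stem. So (8) forces some stem at $v$ to have no single leaf. Its two leaves and $p$ are remaining edges, so $b\ge3$, and (6) gives (a).

The two other cases are Lemmas 6.4 and 6.5. □

**Lemma 6.4.** *Theorem 6.3 holds if $R=\{v\}$, $\nu=1$, $n_1=1$, and $q=n_0=0$.*

*Proof.* Here $\mathrm{sav}(v)\ge2$ and $\mathrm{exc}(R)\ge-5-\Delta\ge-5$. So $\mathrm{val}(R)\ge2$, and (b) holds if $\mathrm{sav}(v)\ge3$. We may therefore assume that $\mathrm{sav}(v)=2$ and that the parent $v_0$ of $v$ is bad. By Lemma 4.3(1), $\mathrm{sav}(\{v_0,v\})=2$.

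Let $P$ be the set of top edges of the $n_1$-component. No two links join disjoint pairs of $P$, since with the link through $p$ they would give $\mathrm{sav}(v)\ge3$. So the links form a triangle on $P$. As $J$ has no twin links, each stem has at most one leaf in $P$.

The used links containing $p$ fall into two nonempty classes, according to their other edge at $v_0$. Call such a link *harmful* if it is short at a stem with a leaf in $P$.

Suppose that two links of different classes enter different edges at $v$, and at most one of them is harmful. Then some side of the triangle avoids the stem at which the harmful link, if any, is short. The three links are independent at $\{v_0,v\}$, which contradicts Lemma 4.3(3). So no such pair exists.

Take a link through $p$ that reaches another remaining edge. It is not harmful; say it enters the edge $h$ at $v$. Then every link of the other class enters $h$. Since $p$ has two neighbors in $G_v$, some link of the first class enters another edge. Pairing again shows that all links of the other class are harmful, and so are all links through $p$ that do not enter $h$.

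Thus $h$ is the edge of a stem with $\sigma>0$, with one leaf $f\in P$ and one remaining leaf $g$. Every used link through $p$ is absorbed unless it reaches $g$. These absorbed links have value at least $1-m_g\ge m_f$, by Lemma 4.2(2).

Hence $\sum_{z\text{ single}}m_z+m_f\le\sum\sigma$. Apply Lemma 6.1 as before, now counting $f$ among the singles. We get $\Delta+7\le0$, so (a) holds. □

**Lemma 6.5.** *Theorem 6.3 holds if $R=\{v\}$, $\nu=1$, $q=1$, and $n=0$.*

*Proof.* Let $y$ be the leaf in $Y'$. We have $\mathrm{exc}(R)=2b+5-\Delta\ge-7$ and $\mathrm{sav}(v)\ge2$. If $\mathrm{sav}(v)\ge3$, then (b) holds. So we assume that $\mathrm{sav}(v)=2$, and we prove that $\Delta\le2b+5$.

Every link counted in the mass of a single either reaches $y$ or is short at a stem attached to $v$. Let $M\le1$ be the total value of the links from singles to $y$.

No single $z$ is ordinary. Otherwise, buy a link from $z$ to $y$ if there is one, and the pendant link $\{z\}$ if not. Contract the edges of the bought link, and delete all links containing $z$. These have total value 1. Each unit saves price at least 32, even after the repairs of Lemma 4.2(3), so the gain is nonnegative.

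For a stem $i$ at $v$, split the total mass of its singles as $m_i+\lambda_i$, where $m_i$ is the value of their links to $y$. Call the stem *active* if $m_i>0$. Let $D_i$ be the quantity of Lemma 6.1 for its set of singles, and let $T_i=D_i+16(\sigma_i-\lambda_i)$. Then $T_i\le16m_i$. Since $\sum\lambda_i\le\sum\sigma_i$,

$$\Delta\le\sum_{i\text{ active}}T_i.\tag{9}$$

**Two reductions.** In both reductions we choose some singles and buy one link for each. Each bought link covers the single and its stem edge, and one of them also reaches $y$. We contract the covered edges. We delete the links counted in the masses of the chosen singles, and all other links from singles to $y$. We repair the surviving stems by Lemma 4.2(3). Thus each unit of value on a link from an unchosen single to $y$ gains at least $50-46=4$.

First, choose the single of an active stem that has exactly one single. Dropping the index $i$, the value of the pendant link of this single is $1-m-\lambda-c$. The twin link becomes pendant, which saves $18c$. Using $c\le m+\lambda+\sigma$, the gain is at least
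$$32(1-m-\lambda-c)+18c+50(m+\lambda)-14\lambda+4(M-m)-32\ \ge\ 4M-10\lambda-14\sigma.$$
Hence $10\lambda+14\sigma>4M$. By Lemma 6.1, $T\le14m-2\lambda-2\sigma$ and $T\le7-9\sigma-16\lambda$. So every such stem satisfies

$$T_i<14m_i-\tfrac47M\qquad\text{and}\qquad T_i<7-\tfrac{18}7M.\tag{10}$$

Second, choose all leaves of a set $U$ of stems with two singles each, at least one of the stems being active. Let $m_U,\lambda_U,\sigma_U$ denote sums over $U$. Let $\Lambda\le\lambda_U$ be the value of the links from these singles that are short at a stem which is not in $U$ and does not contain $y$. By (2), the gain gives

$$11(m_U+\lambda_U)-14\sigma_U-14\Lambda+4(M-m_U)<0.\tag{11}$$

**Case 1: every active stem has exactly one single.** Let $k$ be the number of active stems. Their other leaves are remaining edges, so $b\ge k+1$. We use (9) and (10).

- If $k\le1$, then $\Delta\le7$.
- If $k=2$, then $\Delta\le\min\{14M,\ 14-\frac{36}7M\}<11$.
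- If $k=3$, then $\Delta\le14M-\frac{12}7M<13$.
- If $k\ge4$, then $\Delta\le14$.

In all cases, $\Delta\le2b+5$.

**Case 2: some active stem has two singles.** Let $U$ consist of all stems at $v$ with two singles. By (9) and (10), $\Delta\le14M+2m_U$. By Lemma 4.2(2), $14\sigma_U\le\frac{49}9(m_U+\lambda_U)$. Then (11) gives $4M+\frac{14}9m_U<\frac{76}9\Lambda$. If $\Lambda\le\frac7{25}$, then
$$\Delta<\tfrac72\cdot\tfrac{76}9\cdot\tfrac7{25}<9\le2b+5.$$

So let $\Lambda>\frac7{25}$. Fix a link joining $p$ to another remaining edge. Every stem has $\sigma<\frac7{25}$. Hence some link counted in $\Lambda$ goes from a single $z$ to a stem that the fixed link does not enter. Call this stem 2, and call the stem of $z$ stem 1.

A link from $y$ to a single other than $z$ and outside stem 2 would complete three links independent at $v$. So no such link exists. It follows that stem 1 is active, and that no stem other than 1 and 2 is active.

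Apply (11) to stem 1 alone. This gives $7m_1+4M<3\lambda_1+14\sigma_1$. Either $\sigma_1=0$ and $\lambda_1\le2-m_1$, or $0<\sigma_1<\frac7{25}$ and $\lambda_1\le1-\sigma_1-m_1$. Since $M=m_1+m_2$, in both cases
$$14m_1+4m_2<\tfrac{152}{25}.$$

If stem 2 is not active, then $\Delta\le16m_1<7$. Otherwise it has exactly one single. Its other leaf is a remaining edge that the fixed link does not contain, so $b\ge3$. Average the two bounds of (10) for stem 2, with weights $\frac13$ and $\frac23$. We obtain
$$\Delta\le16m_1+\tfrac{14}3m_2+\tfrac{14}3-\tfrac{12}7(m_1+m_2)\le\tfrac{50}{49}(14m_1+4m_2)+\tfrac{14}3<11\le2b+5.$$
This completes the proof. □

### 6.3. Proof of Theorem 3.1

Consider the top region $R_0$. If $q+n\ge2$, then $\mathrm{val}(R_0)\ge-9$ by (7). If $q+n\le1$, then $\mathrm{exc}(R_0)\ge-9$ by (6), with one exception: $q=1$ and $n=j=b=0$. In the exceptional case, $W$ is a single node and $\mathrm{exc}(R_0)\ge-11$.

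Suppose first that $W$ is a single bad node. By Lemma 4.5, this node is the root, so we are in situation (B). Then $\mathrm{val}(R_0)\ge-18$, and Lemma 5.3 gives $\mathrm{cr}-32\tau^*\ge9$. This contradicts Lemma 5.2.

Otherwise, Lemmas 4.4 and 4.5 show that every bad node of $W$ has a good child in $W$. In the exceptional case above, the node is good, so $\mathrm{val}(R_0)\ge-4$. Hence $\mathrm{val}(R_0)\ge-9$ or $\mathrm{exc}(R_0)\ge-9$.

Call a region *open* if it satisfies Theorem 6.3(a), or if it is $R_0$ and $\mathrm{exc}(R_0)\ge-9$. In $\sum_R\mathrm{val}(R)$, expand each open region into its node terms and its term $\mathrm{exc}(R)$.

Each bad node $u$ of an open region contributes $-7$. Charge this to a good child $u'$ of $u$.

- If $u'$ lies in an open region, then its own term is at least 7.
- Otherwise $u'$ is the highest node of a region that lies directly below a bad node. That region has value at least 7 by Theorem 6.3.

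No term is charged twice. All other terms are nonnegative, apart from one term of $R_0$, which is at least $-9$.

Therefore $\sum_R\mathrm{val}(R)\ge-9$. Lemma 5.3 now gives $\mathrm{cr}-32\tau^*\ge18$, which contradicts Lemma 5.2. This proves Theorem 3.1, and hence Theorem 1.1. □

## 7. An example for the lower bound

For completeness, we recall a version of the example of [5]. Take a path $v_0,v_1,\dots,v_{k+1}$, and attach a leaf $u_i$ to $v_i$ for $1\le i\le k$. For $1\le i<k$, there are links $u_iu_{i+1}$ and $u_iv_{i+2}$. The five edges $v_0v_1$, $u_1v_1$, $v_1v_2$, $u_kv_k$, $v_kv_{k+1}$ also have single-edge links.

Give value 1 to these five links and value $\frac13$ to the others. This is a feasible solution of value less than $\frac{2k}3+5$.

Let $2\le i\le k-1$. Covering both $u_iv_i$ and $v_iv_{i+1}$ requires one of the two links with index $i$, or both links with index $i-1$. Hence $\tau\ge k-2$. Together with Theorem 1.1, this gives the following.

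**Corollary 7.1.** *The integrality ratio of the covering LP for TAP lies between $\frac32$ and $\frac{25}{16}$.*

## 8. Conclusions

We proved that the covering LP for TAP, without any tightening, has integrality ratio at most $\frac{25}{16}$. Whether the ratio is exactly $\frac32$ remains open.

In our analysis, the main loss comes from links that start at a leaf of one stem and are short at another stem. Splitting the stems hides the savings that such links provide. This determines the coefficient 16 in Lemma 6.1, and we recover these savings only at a single node, in Lemma 6.5.

Two further questions remain. Our use of critical edges requires knowing $\tau$, and we do not know how to turn the proof into a polynomial-time rounding algorithm. The argument also depends on unit costs through Theorem 2.2, so it says nothing about the weighted problem.
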